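\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\ve}{\mathbf e}
\newcommand{\vU}{\mathbf U}
\newcommand{\vV}{\mathbf V}
\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pv}{\noindent{\bf Proof.}~}
\newcommand{\Endproof}{\hfill$\diamond$\medskip}

\begin{document}

\title{Optimal weights for axisymmetric Navier--Stokes flows without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r$ be the distance to the $z$-axis in $\R^3$. We prove that every axisymmetric velocity without swirl in $L^2((1+r^3+z^2)^{-1}dx)$ generates a global classical solution of the Navier--Stokes equations. If the velocity and the vorticity belong to $L^2((1+r)^{-\gamma}dx)$ with $0\le\gamma\le3$, they stay in this space; this was known for $\gamma<2$. The exponents $3$ and $2$ are optimal: if either is increased, arbitrarily small data can become arbitrarily large in an arbitrarily short time. We also show that, for the weights of this scale that decay along the axis, the weighted $H^1$ norm generically blows up at once.
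\end{abstract}

\section{Introduction}

Leray's construction \cite{Le} of global weak solutions of
\begin{equation*}(NS)\quad
\left\{\begin{array}{l}
\partial_t\vu=\Delta\vu-(\vu\cdot\nabla)\vu-\nabla p,\\[3pt]
\nabla\cdot\vu=0,\qquad \vu(0,\cdot)=\vu_0
\end{array}\right.
\end{equation*}
in $\R^3$ requires $\vu_0$ to have finite energy. Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL1} extended it to $L^2((1+|x|)^{-2}dx)$, and Bradshaw, Kukavica and Tsai \cite{BKT} to data whose energy in the ball $B(0,R)$ is $o(R^2)$. Other classes of data with infinite energy are studied in \cite{LR02,LR25,CH}.

In cylindrical coordinates $(r,\theta,z)$, let us call a vector field \emph{swirl-free} if it is divergence free and of the form $\vu=u_r(r,z)\ve_r+u_z(r,z)\ve_z$. Its curl is $\omega\ve_\theta$, with $\omega=\partial_zu_r-\partial_ru_z$. For a swirl-free solution of $(NS)$, the function $\eta=\omega/r$ satisfies
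\begin{equation}\label{eta}
\partial_t\eta+\vu\cdot\nabla\eta=\Delta\eta+\frac2r\partial_r\eta .
\end{equation}
As a consequence, a swirl-free datum in $\bigcap_mH^m$ generates a unique solution in $\bigcap_m\mathcal C([0,+\infty),H^m)$, and this solution is swirl-free \cite{La,UY,LMNP}. We call it a \emph{Ladyzhenskaya solution}. For axisymmetric data in scale-invariant spaces, see \cite{GIM,GS}.

The work closest to ours is \cite{FL2}, where the two theories are combined. Fern\'andez-Dalgo and Lemari\'e-Rieusset obtain there a global regular solution when $\vu_0$ is swirl-free and
$$\vu_0,\ \omega_0\in L^2((1+r)^{-\gamma}dx),\qquad 0\le\gamma<2 .$$
Two of their assumptions on the weight $\Phi$ limit $\gamma$. The transport of energy is handled through $|\nabla\Phi|\le C\Phi^{3/2}$, which fails for $\gamma>2$. The pressure is handled through a Muckenhoupt condition, which fails for $\gamma\ge2$.

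Our purpose is to find the exact range. A weighted estimate should break down when energy can travel, in a very short time, to a region where the weight is much larger. A vortex ring of unit size at height $R$ needs a speed $R$, hence an energy $R^2$, to reach the origin in unit time. A pair of opposite rings of radius $R$ and unit cross-section also needs a speed $R$ to approach the axis, but its energy is then $R^3$. This suggests that the critical weight is $(1+r^3+z^2)^{-1}$, and we shall prove that it is.

For existence, we use the gain of a factor $r$ in Ladyzhenskaya's inequality for axisymmetric functions. We also split the pressure into near and far parts, as in \cite{LR02,BKT}, but at the variable distance $\Phi^{-1/3}$.

For optimality, we must follow a contracting pair of viscous rings over a distance much larger than its cross-section. Three known tools are involved. The first is the concentration of vorticity forced by a large energy \cite{Tu,BCM}. The second is the monotonicity of $\int r^2\omega$ for antiparallel flows, due to Choi and Jeong \cite{CJ}. The third is the classical moment $\int r^2z\omega$, whose variants were used by Guo, Jeong and Zhao \cite{GJZ} to follow a single inviscid ring. (Expanding inviscid pairs are studied in \cite{CJ,DJMW}.) When the sharp constants are kept, these tools give a closed differential inequality for the pair, so that no stability analysis is needed.

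\section{Main results.}

We write $x=(x_h,z)$, $r=|x_h|$, $\jp s=\sqrt{1+|s|^2}$ and, for a weight $W$,
$$\|f\|_W^2=\int_{\R^3}|f|^2W\,dx,\qquad \|f\|_{1,W}^2=\|f\|_W^2+\|\nabla f\|_W^2 .$$

\begin{Definition}
A weight $\Phi$ is admissible if $\Phi=\sigma^{-2}$ with
$$\sigma=\jp r^{\gamma/2}+b(r,z),$$
where $0\le\gamma\le3$ and $b$ is non-negative, Lipschitz, and non-decreasing in $r$.
\end{Definition}

Equivalent weights define the same spaces, so the following are covered:
\begin{itemize}
\item $\Phi_{\gamma,\kappa}=(1+r^\gamma+|z|^\kappa)^{-1}$ for $0\le\gamma\le3$ and $0\le\kappa\le2$ (take $b=\jp z^{\kappa/2}$);
\item every adapted weight of \cite{FL2} that depends only on $r$ (take $\gamma=0$ and $b=\Phi^{-1/2}-1$).
\end{itemize}

An admissible weight satisfies $\Phi\ge c\jp x^{-3}$. The Riesz transforms of a test function satisfy $|R_iR_j\varphi|\le C\jp x^{-3}$. Hence $R_iR_jf$ is a well-defined distribution for $f\in L^1(\Phi\,dx)$.

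\begin{Definition}
A $\Phi$-regular solution on $[0,T)$ is a swirl-free solution of $(NS)$ such that
\begin{itemize}
\item $\vu\in\mathcal C([0,T),L^2(\Phi\,dx))$ and $\nabla\vu\in L^2_{\rm loc}([0,T),L^2(\Phi\,dx))$,
\item $p=\sum_{i,j}R_iR_j(u_iu_j)$,
\item $\vu$, $\partial_t\vu$, $\nabla p$ and all their space derivatives are continuous on $(0,T)\times\R^3$.
\end{itemize}
\end{Definition}

Our first theorem makes no assumption on the vorticity.

\begin{Theorem}\label{T1}
Let $\Phi$ be admissible. Every swirl-free $\vu_0\in L^2(\Phi\,dx)$ is the initial value of a $\Phi$-regular solution on $[0,+\infty)$.
\end{Theorem}

When the weights depend only on $r$, the integrability of the vorticity is propagated.

\begin{Theorem}\label{T2}
Let $\Phi=\Phi(r)$ be admissible, and let $\Psi=\Psi(r)$ be a Lipschitz function with
\begin{equation}\label{Psi}
0<\Psi\le C\min(1,\jp r^2\Phi),\qquad |\nabla\Psi|\le C\big(\sqrt\Phi+\jp r^{-1}\big)\Psi .
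\end{equation}
Let $\vu_0\in L^2(\Phi\,dx)$ be swirl-free, with $\omega_0\in L^2(\Psi\,dx)$. Then $\vu_0$ is the initial value of a $\Phi$-regular solution on $[0,+\infty)$ such that
\begin{itemize}
\item $\nabla\vu\in L^\infty((0,T),L^2(\Psi\,dx))$ and $\Delta\vu\in L^2((0,T),L^2(\Psi\,dx))$ for all $T>0$,
\item $t\mapsto\nabla\vu(t)\in L^2(\Psi\,dx)$ is weakly continuous, and strongly continuous at $0$.
\end{itemize}
If $\Psi\ge c\jp r^{-1}$, there is no other $\Phi$-regular solution with this initial value.
\end{Theorem}

For instance, $\Phi=\jp r^{-\gamma}$ and $\Psi=\jp r^{-\delta}$ are allowed for $0\le\gamma\le3$ and $\delta\ge\max(0,\gamma-2)$. The corresponding range in \cite{FL2} is $0\le\delta\le\gamma<2$. More generally, all the pairs $(\Phi,\Psi)$ of \cite[Theorem 4]{FL2} satisfy \eqref{Psi}.

The next theorem shows that the decay of the weight cannot be increased, not even by a logarithm.

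\begin{Theorem}\label{T3}
Let $\Phi(r,z)$ be positive, even in $z$, and non-increasing in $r$ and in $|z|$. Assume one of the following:
\begin{itemize}
\item[(a)] $z^2\Phi(0,z)\to0$ as $z\to+\infty$;
\item[(b)] $r^3\Phi(r,0)\to0$ as $r\to+\infty$, and $\Phi(r,z)\ge c\,\Phi(r,0)$ for $|z|\le3r$.
\end{itemize}
Then, for every $\epsilon>0$, there are a Ladyzhenskaya solution $\vu$ and a time $t\le\epsilon$ such that
$$\|\vu(0)\|_{1,\Phi}\le\epsilon\qquad\text{and}\qquad\|\vu(t)\|_\Phi>1/\epsilon .$$
\end{Theorem}

Case (a) includes $(1+|x|)^{-\gamma}$ for $\gamma>2$. Thus the range of the a priori estimates of \cite{FL1}, which assume no symmetry, is optimal as well.

In Theorem \ref{T2}, one cannot let the weights decay along the axis:

\begin{Theorem}\label{T4}
Let $\Phi=\Phi_{\gamma,\kappa}$ with $0\le\gamma\le3$ and $0<\kappa\le2$. In the space of swirl-free fields with $\|\vu_0\|_{1,\Phi}<+\infty$, there is a residual set of data for which every $\Phi$-regular solution satisfies $\limsup_{t\to0}\|\nabla\vu(t)\|_\Phi=+\infty$.
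\end{Theorem}

For power weights, this gives a complete classification. Say that a norm is \emph{controlled} if, for some $\epsilon>0$, every Ladyzhenskaya solution with $\|\vu(0)\|\le\epsilon$ satisfies $\|\vu(t)\|\le1/\epsilon$ for $t\le\epsilon$.

\begin{Corollary}\label{Cor}
Let $\gamma,\kappa\ge0$. The norm $\|\cdot\|_{\Phi_{\gamma,\kappa}}$ is controlled if and only if $\gamma\le3$ and $\kappa\le2$. The norm $\|\cdot\|_{1,\Phi_{\gamma,\kappa}}$ is controlled if and only if $\gamma\le3$ and $\kappa=0$.
\end{Corollary}

Two questions are not settled here. Theorem \ref{T3} rules out a priori bounds and continuous dependence, but it does not provide a datum without any solution. We also do not know whether uniqueness holds in Theorem \ref{T2} for $\delta>1$. In Theorem \ref{T1}, uniqueness cannot be expected, in view of the swirl-free examples with finite energy in \cite{CIJP}.

\section{Some lemmas on admissible weights.}

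Let $\Phi=\sigma^{-2}$ be admissible and let $L$ be the Lipschitz constant of $b$. Since $\frac\gamma2-1\le\min(\frac12,\frac\gamma6)$, we have $|\nabla\sigma|\le C\min(\jp r^{1/2},\sigma^{1/3})$. Therefore
\begin{equation}\label{grad}
|\nabla\Phi|\le C\,\Phi\min\big(1,\jp r^{1/2}\sqrt\Phi\big),\qquad|\nabla(\sigma^{2/3})|\le C,
\end{equation}
with $C$ depending only on $L$. We fix a smooth radial function $0\le\chi\le1$, supported in the unit ball and equal to $1$ on $B(0,\frac12)$.

The first lemma is a weighted form of a classical inequality.

\begin{Lemma}\label{L1}
Let $W>0$ and $|f|$ be axisymmetric, with $|\nabla W|\le C_0W$. Then
$$\big\|\jp r^{1/2}W|f|^2\big\|_2\le C\|f\|_W^{1/2}\|f\|_{1,W}^{3/2},$$
where $C$ depends only on $C_0$.
\end{Lemma}

\pv Let $g=\sqrt W|f|$, so that $\|g\|_{H^1}\le C\|f\|_{1,W}$. We multiply the inequalities
$$rg^2(r,z)\le2r\int_\R|g\,\partial_zg|(r,z')\,dz',\qquad rg^2(r,z)\le2\int_0^\infty|g\,\partial_rg|(r',z)\,r'dr'$$
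and integrate in $dr\,dz$. This gives $\int rg^4dx\le C\|g\|_2^2\|\nabla g\|_2^2$. It remains to add $\int g^4dx\le C\|g\|_2\|\nabla g\|_2^3$. \Endproof

The next lemma replaces the Muckenhoupt condition.

\begin{Lemma}\label{L2}
Let $\Phi$ be admissible, and let $f=(f_{ij})$ satisfy $\Phi f\in L^1$ and $\jp r^{1/2}\Phi f\in L^2$. Then $\sum R_iR_jf_{ij}=q_1+q_2$, with
$$\|\jp r^{1/2}\Phi q_1\|_2\le C\|\jp r^{1/2}\Phi f\|_2,\qquad\|\nabla q_2\|_\Phi\le C\|\Phi f\|_1,$$
where $C$ depends only on $L$.
\end{Lemma}

\pv For $k\ge0$, let $S_k=\{2^k\le\sigma<2^{k+1}\}$ and $\ell_k=c\,2^{2k/3}$. By \eqref{grad}, we can choose $c=c(L)$ so that $2^{k-1}\le\sigma\le2^{k+2}$ within distance $\ell_k$ of $S_k$. Define
$$q_1=\sum_k\sum_{i,j}\partial_i\partial_j\Big(\frac{\chi(x/\ell_k)}{4\pi|x|}\Big)*(\mathbf 1_{S_k}f_{ij}).$$
The convolution operators are dilates of fixed Calder\'on--Zygmund operators, and $\jp r\in\mathcal A_2(\R^3)$. They are thus bounded on $L^2(\jp r\,dx)$, uniformly in $k$. The $k$-th term is supported where $\Phi\approx4^{-k}$, and these supports have bounded overlap. The first estimate follows.

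The remainder satisfies
$$|\nabla q_2(x)|\le C\int\big(\sigma(y)^{2/3}+|x-y|\big)^{-4}|f(y)|\,dy .$$
By Minkowski's inequality, it is enough to show that, for fixed $y$ and $S=\sigma(y)\ge1$,
$$\int\big(S^{2/3}+|x-y|\big)^{-8}\,\Phi(x)\,dx\le CS^{-4}.$$
The set $\{\sigma\ge S/8\}$ contributes at most $CS^{-2}S^{-10/3}$. For the set $\{\sigma<S/8\}$, there are two cases.

If $b(y)\ge S/2$, then $|x-y|\ge cS$ on this set, which contributes at most $CS^{-5}$.

Otherwise $\rho=\jp{y_h}$ satisfies $\rho^{\gamma/2}\ge S/2$. On the set in question we then have $\jp{x_h}<\rho/2$, hence $|x_h-y_h|\ge\rho/2$ and $\Phi(x)\le\rho^{3-\gamma}\jp{x_h}^{-3}$. Integrating first in $z$, we bound its contribution by $C\rho^{-7}\rho^{3-\gamma}\le C\rho^{-2\gamma}\le CS^{-4}$. \Endproof

The Leray projector need not be bounded on $L^2(\Phi\,dx)$, so we approximate the data through the stream function. For a smooth swirl-free field, let $\psi(r,z)=\int_0^ru_z(s,z)\,s\,ds$. Then
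$$u_r=-\frac{\partial_z\psi}r,\qquad u_z=\frac{\partial_r\psi}r,\qquad-r\omega=\mathcal L\psi,\qquad\text{where }\mathcal L=\partial_r^2-\frac1r\partial_r+\partial_z^2 .$$

\begin{Lemma}\label{L3}
a) If $W(r,z)>0$ is non-increasing in $r$ and $\vu$ is smooth and swirl-free, then $\|\psi/r^2\|_W\le\|\vu\|_W$.

b) If $\Phi$ is admissible, every swirl-free $\vu\in L^2(\Phi\,dx)$ is the limit in this space of swirl-free fields $\vu_n\in\mathcal C_c^\infty$.

c) Assume in addition that $\omega\in L^2(\Psi\,dx)$, where $0<\Psi\le C\jp r^2\Phi$ and $|\nabla\Psi|^2\le C\Psi\min(\Psi,\Phi)$. Then
\begin{equation}\label{divcurl}
\|\nabla\vu\|_\Psi\le C(\|\vu\|_\Phi+\|\omega\|_\Psi),
\end{equation}
and we may require that $\nabla\vu_n\to\nabla\vu$ in $L^2(\Psi\,dx)$.
\end{Lemma}

\pv a) The function $a=\psi/r^2=\int_0^1u_z(\tau x_h,z)\,\tau\,d\tau$ is smooth on $\R^3$. The monotonicity of $W$ gives $\|u_z(\tau\cdot,\cdot)\|_W\le\tau^{-1}\|u_z\|_W$, and we apply Minkowski's inequality.

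b) and c) Convolution with a radial mollifier preserves swirl-free fields. It converges to the identity in our spaces, because $\log\Phi$ and $\log\Psi$ are Lipschitz. We may thus assume that $\vu$ is smooth. Let $\chi_n=\chi(\cdot/n)$, and let $\vu_n=\nabla\wedge(\chi_na\,r\ve_\theta)$ be the field with stream function $\chi_n\psi$. Since $|\nabla\chi_n|\le C/n$ and $|\mathcal L\chi_n|\le C/n^2$,
$$|\vu_n-\chi_n\vu|+n|\omega_n-\chi_n\omega|\le C(|\vu|+|a|)\mathbf 1_{n/2\le|x|\le n}.$$
On this annulus, $n^{-2}\Psi\le C\Phi$. By a), we obtain $\vu_n\to\vu$ in $L^2(\Phi\,dx)$ and $\omega_n\to\omega$ in $L^2(\Psi\,dx)$. Finally, a swirl-free field in $\mathcal C^\infty_c$ satisfies
$$\|\nabla\vu\|_\Psi^2=\|\omega\|_\Psi^2-\int((\vu\cdot\nabla)\vu)\cdot\nabla\Psi\,dx\le\|\omega\|_\Psi^2+C\|\vu\|_\Phi\|\nabla\vu\|_\Psi .$$
We conclude by applying this to $\vu_n$ and to $\vu_n-\vu_m$. \Endproof

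\section{Proof of Theorem \ref{T1} (data in $L^2(\Phi\,dx)$)}

\subsection{A priori controls}

We estimate directly the difference of two solutions. For weak-strong uniqueness with the weights of \cite{FL1}, see \cite{FJ,LR21}.

\begin{Proposition}\label{P1}
Let $\vu$ and $\vv$ be $\Phi$-regular solutions on $[0,T)$, and assume that
$$A(t)=\|\vv\|_{1,\Phi}^2+\|\jp r^{-1/2}\nabla\vv\|_2^4$$
belongs to $L^1_{\rm loc}([0,T))$. Let $\vw=\vu-\vv$. Then $y=\|\vw\|_\Phi^2$ is locally absolutely continuous on $(0,T)$, and
\begin{equation}\label{energy}
y'+\|\nabla\vw\|_\Phi^2\le C_L(1+y^2+A)\,y,
\end{equation}
where $C_L$ depends only on $L$. This remains true if $\vu$ is only locally bounded, instead of continuous, with values in $L^2(\Phi\,dx)$.
\end{Proposition}

\pv We have $\partial_t\vw+\vu\cdot\nabla\vw+\vw\cdot\nabla\vv+\nabla q=\Delta\vw$, where $q=q_1+q_2$ is given by Lemma \ref{L2} for $f=\vu\otimes\vu-\vv\otimes\vv$. Testing with $\Phi\vw$ gives, formally,
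\begin{align*}
\frac{y'}2+\|\nabla\vw\|_\Phi^2={}&-\int\nabla\frac{|\vw|^2}2\cdot\nabla\Phi-\int(\vw\cdot\nabla\vv)\cdot\vw\,\Phi\\
&+\int\Big(\frac{|\vw|^2}2\vu+q_1\vw\Big)\cdot\nabla\Phi-\int\nabla q_2\cdot\vw\,\Phi .
\end{align*}
Let $Y=\|\vw\|_{1,\Phi}^2$. By \eqref{grad} and Lemma \ref{L1}, the first two integrals are bounded by
$$Cy^{1/2}Y^{1/2}+C\|\jp r^{-1/2}\nabla\vv\|_2\,y^{1/4}Y^{3/4}.$$
Let $g=|\vw|^2+|\vv||\vw|$, so that $|f|+|\vu||\vw|\le3g$. By \eqref{grad} and Lemmas \ref{L2} and \ref{L1}, the last two integrals are bounded by
$$Cy^{1/2}\big(\|\jp r^{1/2}\Phi g\|_2+\|\Phi g\|_1\big)\le Cy^{1/2}\big(y^{1/4}Y^{3/4}+\|\vv\|_{1,\Phi}Y^{1/2}\big).$$
Young's inequality yields \eqref{energy}.

To justify the identity, let $\sigma_*=\jp r^{3/2}+\jp z$, and test with $\Phi_n\vw$ between two positive times, where $\Phi_n=\chi(\sigma_*/n)\Phi$ has compact support. Since $\sigma\le C\sigma_*$, the gradient of $\Phi_n$ is bounded by $C\Phi\min(1,\jp r^{1/2}\sqrt\Phi)$, uniformly in $n$. The bounds above hold for the integrals of the absolute values and are locally integrable in time. We can therefore let $n\to+\infty$ by dominated convergence. \Endproof

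Taking $\vv=0$, we see by a continuity argument that a Ladyzhenskaya solution with $\|\vu(0)\|_\Phi^2\le\frac12e^{-2C_LT}$ satisfies
\begin{equation}\label{small}
\sup_{t\le T}\|\vu(t)\|_\Phi^2\le1,\qquad\int_0^T\|\nabla\vu\|_\Phi^2\,dt\le1+2C_LT .
\end{equation}

Now let $\vu_{0,n}\to\vu_0$ be given by Lemma \ref{L3}, and let $\vu_n$ be the corresponding Ladyzhenskaya solutions. For $N>0$, the weight $\Phi^N=(\sigma+N)^{-2}$ is admissible with the same $L$, and $(1+N)^{-2}\Phi\le\Phi^N\le\Phi$. By dominated convergence, $\|\vu_0\|_{\Phi^N}\to0$ as $N\to+\infty$. Given $T$, we can thus fix $N$ so that \eqref{small} applies to $\vu_n$ with the weight $\Phi^N$, for all large $n$. Hence, for every $T>0$,
\begin{equation}\label{unif}
\sup_n\Big(\sup_{t\le T}\|\vu_n(t)\|_\Phi^2+\int_0^T\|\nabla\vu_n\|_\Phi^2\,dt\Big)<+\infty .
\end{equation}

\subsection{A local control of the vorticity}

The interior regularity of suitable swirl-free solutions is known (see \cite{Ka}). We need a quantitative version, which can be summed along the axis.

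\begin{Lemma}\label{L4}
Let $\phi\in\mathcal C_c^\infty(\R^3)$ be axisymmetric, with $0\le\phi\le1$ and support $S$. If a Ladyzhenskaya solution satisfies $\|\vu(t)\|_{L^2(S)}\le B$ on $[0,T]$, then
$$t^2\|\phi^{12}\eta(t)\|_2^2\le C(\phi,B,T)\int_0^T\|\omega\|_{L^2(S)}^2\,ds\qquad(0\le t\le T).$$
The constant is unchanged when $\phi$ is translated along the axis.
\end{Lemma}

\pv Let $f=\phi^{12}\eta$ and multiply \eqref{eta} by $\phi^{24}\eta$. The boundary term on the axis has a favourable sign:
$$\int\frac2r\,\eta\,\partial_r\eta\,\phi^{24}\,dx\le-\int\eta^2\,\frac{\partial_r(\phi^{24})}r\,dx .$$
As $\partial_r\phi/r$ is bounded, we get
$$\frac12\frac d{dt}\|f\|_2^2+\|\nabla f\|_2^2\le C\int(1+|\vu|)\phi^{22}\eta^2\,dx\le C\|\phi^{11}\eta\|_4^2 .$$
We write $\phi^{11}|\eta|=|f|^{11/12}|\omega|^{1/12}r^{-1/12}$. Since $r^{-1/12}\in L^{18}(S)$ and $\frac14=\frac{11}{72}+\frac1{24}+\frac1{18}$, the H\"older and Sobolev inequalities give
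$$\|\phi^{11}\eta\|_4^2\le C\|\nabla f\|_2^{11/6}\|\omega\|_{L^2(S)}^{1/6}.$$
Thus $\frac d{dt}\|f\|_2^2+\|\nabla f\|_2^2\le C\|\omega\|_{L^2(S)}^2$. Moreover,
$$\|f\|_2^2=-\int f\,r\partial_rf\,dx\le\|\omega\|_{L^2(S)}\|\nabla f\|_2 .$$
These two inequalities imply $\frac d{dt}(t^2\|f\|_2^2)\le(1+Ct^2)\|\omega\|_{L^2(S)}^2$. \Endproof

\subsection{Passage to the limit}

For test functions supported in a fixed ball, $|R_iR_j\partial_k\varphi|\le C\|\varphi\|_{H^3}\jp x^{-4}$. By \eqref{unif}, $\partial_t\vu_n$ is thus bounded in $L^\infty((0,T),H^{-3}_{\rm loc})$ for every $T$. The Aubin--Lions lemma and a diagonal extraction give a subsequence which converges to a swirl-free field $\vu$, strongly in $L^2_{\rm loc}([0,+\infty)\times\R^3)$ and weakly in $L^2(\Phi\,dx)$ at each time. The limit is weakly continuous, has the initial value $\vu_0$, and inherits the bound \eqref{unif}.

Since $\jp x^{-4}\le C\jp x^{-1}\Phi$, the products $\vu_n\otimes\vu_n$ converge in $L^1((0,T),L^1(\jp x^{-4}dx))$. Hence $\nabla p_n\to\nabla p$ in $\mathcal D'$, with $p=\sum R_iR_j(u_iu_j)$, and $\vu$ solves $(NS)$.

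By Lemma \ref{L4}, $\omega\in L^\infty_{\rm loc}((0,+\infty),L^2_{\rm loc})$. So $\vu$ is locally in $L^\infty_tH^1_x\subset L^\infty_tL^6_x$ for $t>0$. Serrin's theorem \cite{Se} states that a weak solution which is locally in the energy class and in $L^a_tL^q_x$, with $2/a+3/q<1$, has locally bounded space derivatives of all orders. It applies to $\vu$.

To study $\nabla p$ on a ball, split $\vu\otimes\vu$ with a cut-off function equal to $1$ on a larger ball. The inner part is smooth in $x$, and the outer part is integrated against smooth kernels that are $O(\jp y^{-4})$. It follows that $\nabla p$, $\partial_t\vu$ and their space derivatives are locally bounded for $t>0$. In particular, all space derivatives of $\vu$ are continuous. The tails of $\int|\vu|^2\jp y^{-4}dy$ are small locally uniformly in time, so the same splitting now shows that $\nabla p$, $\partial_t\vu$ and their space derivatives are continuous.

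\subsection{Strong continuity in time}

By Proposition \ref{P1} with $\vv=0$, the norm $\|\vu(t)\|_\Phi$ is continuous for $t>0$. By \eqref{energy} and \eqref{unif}, $\|\vu_n(t)\|_\Phi^2\le\|\vu_{0,n}\|_\Phi^2+Ct$ for $t\le1$, so that $\limsup_{t\to0}\|\vu(t)\|_\Phi\le\|\vu_0\|_\Phi$. Together with weak continuity, this gives $\vu\in\mathcal C([0,+\infty),L^2(\Phi\,dx))$, and Theorem \ref{T1} follows. \Endproof

\section{Proof of Theorem \ref{T2} (propagation of the vorticity)}

By \eqref{Psi}, Lemma \ref{L3} c) applies. We repeat the previous construction, now with $\omega_{0,n}\to\omega_0$ in $L^2(\Psi\,dx)$. We fix $T$ and drop the index $n$. Constants may depend on $T$ and on the bound \eqref{unif}.

Let $\mathcal Z=\{r<1\}$. The weights $\Phi$ and $\Psi$ are bounded below on every cylinder around the axis. Apply Lemma \ref{L4} to the integer translates of a function $\phi$ equal to $1$ on $\{r\le1,\ |z|\le1\}$, and sum. This gives
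\begin{equation}\label{cyl}
\|\eta(t)\|_{L^2(\mathcal Z)}\le C/t\qquad(0<t\le T).
\end{equation}

Let $Z=\|\omega\|_\Psi^2$ and $D=\|\nabla(\omega\ve_\theta)\|_\Psi^2=\|\nabla\omega\|_\Psi^2+\|\eta\|_\Psi^2$. The vorticity equation gives
$$Z'+2D=-2\int\omega\nabla\omega\cdot\nabla\Psi+\int\omega^2\,\vu\cdot\nabla\Psi+2\int\frac{u_r}r\,\omega^2\,\Psi .$$
The first term is at most $CZ^{1/2}D^{1/2}$. As $\Phi$ depends only on $r$, we have $\sigma\le C\jp r^{3/2}$, that is, $\jp r^{-1}\le C\jp r^{1/2}\sqrt\Phi$. By Lemma \ref{L1}, the second term and the part $r\ge1$ of the third are thus bounded by
$$C\int\jp r^{1/2}\Psi\omega^2\,\sqrt\Phi\,|\vu|\,dx\le C\|\vu\|_\Phi\,Z^{1/4}(Z+D)^{3/4}.$$
What remains is at most $C\|\eta\|_{L^2(\mathcal Z)}\|\vu\|_{L^6(\mathcal Z)}\|\omega\|_{L^3(\mathcal Z)}$. With the Sobolev inequalities on $\mathcal Z$ and \eqref{divcurl}, we arrive at
\begin{equation}\label{enst}
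Z'+\tfrac32D\le CZ+C\|\eta\|_{L^2(\mathcal Z)}(1+Z)^{3/4}(Z+D)^{1/4}.
\end{equation}

We use \eqref{enst} twice. First, $\|\eta\|_{L^2(\mathcal Z)}\le CD^{1/2}$ gives $Z'+D\le C(1+Z)^3$. Hence
\begin{equation}\label{short}
Z(t)+\int_0^tD\,ds\le Z(0)+Ct
\end{equation}
on an interval $[0,t_0]$, with $t_0$ and $C$ independent of $n$. Next, on $[t_0,T]$, \eqref{cyl} gives the linear inequality $Z'+D\le C(1+Z)$.

So $\sup_{[0,T]}Z+\int_0^TD\,dt$ is bounded uniformly in $n$. By \eqref{divcurl} and the identity $\Delta\vu=-\nabla\wedge(\omega\ve_\theta)$, the limit solution has the required bounds, and $\nabla\vu$ is weakly continuous. By \eqref{short}, $\omega(t)\to\omega_0$ strongly in $L^2(\Psi\,dx)$ as $t\to0$. Then \eqref{divcurl}, applied to $\vu(t)-\vu_0$, gives the strong continuity of $\nabla\vu$ at $0$.

If $\Psi\ge c\jp r^{-1}$, this solution can be taken as $\vv$ in Proposition \ref{P1}, and uniqueness follows from Gronwall's lemma. \Endproof

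\section{Proof of Theorems \ref{T3} and \ref{T4} (vortex rings)}

\subsection{Moments of the vorticity.}

In this section, $\vu$ solves the equations with a viscosity $\nu\ge0$. If $\nu>0$, then
\begin{equation}\label{scale}
(t,x)\mapsto\nu^{-1}\vu(t/\nu,x)
\end{equation}
solves $(NS)$. We write $X=(r,z)$, $dX=dr\,dz$, $\Pi=\{r>0\}$ and $\Pi_+=\{r>0,\ z>0\}$.

We always take $\omega_0\in\mathcal C_c^\infty(\Pi)$, with $\vu_0$ given by the Biot--Savart law. Since $\omega_0\ve_\theta$ has zero mean, $|\nabla^k\vu_0|\le C_k\jp x^{-3-k}$. The solution is global and smooth, also for $\nu=0$ \cite{UY,MB}. Its vorticity solves
$$\partial_t\omega+\partial_r(u_r\omega)+\partial_z(u_z\omega)=\nu\Big(\partial_r\big(r^{-1}\partial_r(r\omega)\big)+\partial_z^2\omega\Big).$$
The vector $\omega\ve_\theta$ solves a linear equation with smooth bounded coefficients, so it decays, with its derivatives, faster than any power of $|x|$. This justifies the integrations by parts below. In particular, for $\varphi=r^2g(z)$ with $g$ smooth and of polynomial growth,
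\begin{equation}\label{mom}
\frac d{dt}\int_\Pi r^2g\,\omega\,dX=\int_\Pi\big(r^2g'u_z-2g\,\partial_z\psi+\nu r^2g''\big)\omega\,dX .
\end{equation}
We also recall that $\eta$ satisfies the maximum principle.

The stream function is $\psi(X)=\int_\Pi G(X,X')\omega(X')\,dX'$, where (see \cite{FS})
$$G=\frac{\sqrt{rr'}}{2\pi}F(s),\qquad s=\frac{|X-X'|^2}{rr'},\qquad F(s)=\int_0^\pi\frac{\cos\theta\,d\theta}{(2-2\cos\theta+s)^{1/2}} .$$
Let
$$J(s)=-2sF'(s)=s\int_0^\pi\frac{\cos\theta\,d\theta}{(2-2\cos\theta+s)^{3/2}}.$$
Pairing $\theta$ with $\pi-\theta$ shows that $J>0$. The inequality $\cos\theta\le\cos(\theta/2)$ and the substitution $w=2\sin(\theta/2)$ give $J\le s\int_0^\infty(w^2+s)^{-3/2}dw=1$. Expanding at $0$ and at infinity, and using $F(s)=\int_s^\infty J(\tau)\frac{d\tau}{2\tau}$, we obtain
\begin{equation}\label{J}
\begin{gathered}
0<J\le1,\qquad J(0^+)=1,\qquad J(s)\approx(1+s)^{-3/2},\qquad J\le CF,\\
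F(s)\le\tfrac12\log_+(1/s)+C(1+s)^{-3/2}.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{dzG}
\partial_zG=-\frac{\sqrt{rr'}}{2\pi}\,J(s)\,\frac{z-z'}{|X-X'|^2}.
\end{equation}

We shall use the quantities
$$M=\int\omega\,dX,\quad P=\int r^2\omega\,dX,\quad Q=\int r^2z\,\omega\,dX,\quad E=\int|\vu|^2r\,dX=\int\psi\omega\,dX .$$
The energy equality reads $E'=-2\nu\int\omega^2r\,dX$. By \eqref{mom}, $Q'=\int(r\partial_r\psi-2z\partial_z\psi)\,\omega\,dX$. The kernel $G$ is symmetric and homogeneous of degree $1$, so $\int(r\partial_r\psi+z\partial_z\psi)\,\omega\,dX=E/2$. Symmetrizing the remaining term with \eqref{dzG}, we get
\begin{equation}\label{vir}
Q'=\frac E2+\frac3{4\pi}\iint_{\Pi\times\Pi}\sqrt{rr'}\,J(s)\,\frac{(z-z')^2}{|X-X'|^2}\,\omega(X)\omega(X')\,dX\,dX' .
\end{equation}

\subsection{A single ring: case (a) of Theorem \ref{T3}.}

Fix a non-zero $\omega_0\ge0$ in $\mathcal C^\infty_c(\Pi)$. Constants may depend on $\omega_0$ and $\Phi$. Let $h\to+\infty$, and let $\nu=\nu(h)>0$ satisfy $\nu h\to0$. We have $0\le\omega\le Cr$, $M\le M(0)$ and $P=P(0)$. Hence $\int\omega^2r\,dX\le C$, and $E(t)\ge E(0)-C\nu t$. For any fixed $A$ and for $h$ large, \eqref{vir} gives
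$$Q'\ge E(0)/4\qquad\text{on }[0,Ah].$$

Choose a smooth function $g_1$ vanishing on $[-1,1]$, with $0\le g_1'\le1$ and $g_1'=1$ outside $[-2,2]$. Let $g=h\,g_1(\cdot/h)$ and $V(t)=\sup_{|z|\ge h}|\vu(t)|$. For $|z|\ge h$ we have $\psi\le r^2V/2$. Symmetrization, \eqref{dzG} and $J\le CF$ give
$$\Big|2\int g\,\partial_z\psi\,\omega\,dX\Big|=\Big|\iint(g(z)-g(z'))\,\partial_zG\,\omega(X)\omega(X')\Big|\le C\int_{|z|\ge h}\psi\omega\,dX\le CV .$$
By \eqref{mom}, it follows that
$$\frac d{dt}\int r^2(z-g)\,\omega\,dX\ge\frac{E(0)}4-CV-\frac{C\nu}h\qquad\text{on }[0,Ah].$$
The integral on the left is bounded by $Ch$ in absolute value. If $A$ is a large enough constant, there are therefore $t_*\le Ah$ and $X_*=(r_*,z_*)$ such that $|z_*|\ge h$ and $|\vu(t_*,X_*)|\ge c$.

We now use the bound $|\vu(X)|\le C\int_\Pi|\omega(X')|\,|X-X'|^{-1}dX'$ from \cite[Section 2]{GS}. Let $\ell$ be a large constant, and let $m$ be the integral of $\omega(t_*)$ over $\Pi\cap B(X_*,\ell)$. The exterior of this disc contributes at most $CM/\ell\le c/2$ to $|\vu(t_*,X_*)|$. Since $\omega\le C(r_*+\ell)$ in the disc, its interior contributes at most $C((r_*+\ell)m)^{1/2}$. So $(r_*+\ell)m\ge c'$. If $r_*\ge2\ell$, we also have $m\le4P/r_*^2$. Therefore $r_*\le C$ and $m\ge c''$.

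As $\omega\le Cr$, half of this mass lies at a distance from the axis that is bounded below. Hence $\psi(t_*)$ is bounded below on $\{1\le r\le2,\ |z-z_*|\le1\}$. By Lemma \ref{L3} a), the translated solution $\tilde\vu(t,x)=\vu(t,x+z_*\ve_z)$ satisfies
$$\|\tilde\vu(t_*)\|_\Phi\ge c_0>0 .$$
On the other hand, separating $|z|\ge h/2$ from $|z|<h/2$ and using the decay of $\vu_0$,
$$\|\tilde\vu(0)\|_{1,\Phi}^2\le C\big(\Phi(0,h/2)+h^{-3}\big)=:\beta(h)^2,\qquad\text{where }h\beta(h)\to0 .$$
Choose $\nu=(\beta(h)/h)^{1/2}$, so that $\nu h\to0$ and $\beta(h)/\nu\to0$. After the change \eqref{scale}, the initial norm tends to $0$, the time $\nu t_*$ tends to $0$, and the norm at that time is at least $c_0/\nu$. \Endproof

\subsection{A contracting pair of rings.}

Fix a smooth radial function $\zeta\ge0$ on $\R^2$, supported in the unit disc, with integral $1$. Let
$$\omega_0(r,z)=\zeta(r-R,z-d)-\zeta(r-R,z+d).$$
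We fix $K\ge8$ and consider a sequence of parameters $(R,d,\nu)$, with $\nu\ge0$, such that
\begin{equation}\label{regime}
d\to+\infty,\qquad d^K/R\to0,\qquad\nu Rd^K\to0 .
\end{equation}
Let $\Lambda=\log d$. The vorticity remains odd in $z$, and from now on $M,P,Q,E$ denote integrals over $\Pi_+$. The symbols $o(1)$ and $\sim$ refer to the limit \eqref{regime}, and are uniform in time. Constants depend on $K$ only when this is indicated.

The next proposition says that almost all the energy is carried from the radius $R$ to the radius $R/K$.

\begin{Proposition}\label{P2}
We have $E(0)\sim R\Lambda/2\pi$. Far enough along the sequence, there are a time $T\le Rd^K$ and a disc $D$, with centre $(r_0,z_0)$ and radius at most $z_0/\Lambda$, such that
$$r_0\sim R/K,\qquad d^2\le z_0=o(R),\qquad P(T)\le(1+o(1))R^2/K^2,$$
$$\int_D\omega(T)\,dX\to1,\qquad\int_D|\vu(T)|^2r\,dX\ge(1-o(1))\frac{R\Lambda}{2\pi}.$$
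\end{Proposition}

\pv Define
$$h(t)=d+\frac{\Lambda t}{4\pi R},\qquad\lambda(t)=\frac{\log h(t)}\Lambda,\qquad\text{so that }\lambda'=\frac1{4\pi Rh}.$$
Let $T$ be given by $\lambda(T)=K$. Then $T\le Rd^K$ for $\Lambda$ large, and $1\le\lambda\le K$ on $[0,T]$.

\medskip\noindent\emph{Step 1: the moments.} The maximum principle in $\{z>0\}$ gives $0\le\omega\le Cr/R$ in $\Pi_+$. In particular $\partial_z\omega(r,0)\ge0$, and the viscous contributions to $M'$ and $P'$ are non-positive. Thus $M\le1$ and $P'\le2\int_{\Pi_+}ru_r(\partial_zu_r-\partial_ru_z)\,dX$. Integrating by parts as in \cite{CJ}, with $\partial_r(ru_r)=-r\partial_zu_z$ and $u_z(r,0)=0$, we find
\begin{equation}\label{Pd}
P'\le-\int_0^\infty u_r(r,0)^2\,r\,dr,\qquad P(0)\sim R^2 .
\end{equation}

In $\Pi_+$ we have $\psi(X)=\int_{\Pi_+}G_+(X,X')\omega(X')\,dX'$, where
\begin{equation}\label{Gp}
G_+=\frac{\sqrt{rr'}}{4\pi}\int_s^{\bar s}J(\tau)\frac{d\tau}\tau,\qquad\bar s=s+\frac{4zz'}{rr'}.
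\end{equation}
On the initial support, $\bar s\to0$. Since $J(0^+)=1$, we get $E(0)\sim R\Lambda/2\pi$. Also $\int_{\Pi_+}\omega^2r\,dX\le CP/R\le CR$ and $\nu T\to0$. Hence $E(t)\sim R\Lambda/2\pi$ on $[0,T]$.

The double integral in \eqref{vir} is bounded by $(\int_\Pi\sqrt r\,|\omega|\,dX)^2\le4M^{3/2}P^{1/2}\le CR$. So $Q'\le(1+o(1))R\Lambda/4\pi$. As $Q(0)\sim R^2d$,
\begin{equation}\label{Qb}
Q(t)\le(1+o(1))R^2h(t).
\end{equation}

\medskip\noindent\emph{Step 2: concentration.} Fix $t\in[0,T]$. Since $E=\int\psi\omega\,dX$ and $M\le1$, there is a point $X_0=(r_0,z_0)\in\Pi_+$ with $\psi(X_0)\ge E$. Set
$$\alpha=\frac{r_0}R,\qquad\varrho_0=\frac{\min(r_0,z_0)}\Lambda,\qquad D=B(X_0,\varrho_0),$$
$$\mu(\varrho)=\int_{B(X_0,\varrho)}\omega\,dX,\qquad m=\mu(\varrho_0),\qquad I=\int_0^{\varrho_0}\mu(\varrho)\frac{d\varrho}\varrho .$$
We claim that, for all $X'\in\Pi_+$,
\begin{equation}\label{ker}
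G_+(X_0,X')\le\frac{(1+\Lambda^{-1})\,r_0}{2\pi}\log_+\frac{\varrho_0}{|X_0-X'|}+Cr'\log\Lambda .
\end{equation}
Indeed, \eqref{Gp} and $J\le1$ give
$$G_+(X_0,X')\le\frac{\sqrt{r_0r'}}{2\pi}\min\Big(F(s),\ \log\Big(1+\frac{2z_0}{|X_0-X'|}\Big)\Big),$$
and we use \eqref{J} in three regions.
\begin{itemize}
\item If $X'\in D$, then $|r'-r_0|\le r_0/\Lambda$, and the minimum is at most $\log\frac{\varrho_0}{|X_0-X'|}+\log\Lambda+C$.
\item If $r'<r_0/2$, then $s\ge r_0/(4r')\ge\frac12$, and $G_+\le Cr'$.
\item If $X'\notin D$ and $r'\ge r_0/2$, then $|X_0-X'|\ge z_0/\Lambda$ or $s\ge\frac12\Lambda^{-2}$. In both cases $G_+\le Cr'\log\Lambda$.
\end{itemize}
We integrate \eqref{ker} against $\omega$ and use $\int r\omega\,dX\le(MP)^{1/2}\le2R$. As $\psi(X_0)\ge E$, this gives
\begin{equation}\label{low}
\alpha I\ge(1-o(1))\Lambda .
\end{equation}
In particular $m>0$. Restricting $M$, $P$ and $Q$ to $D$, and using \eqref{Qb}, we have
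\begin{equation}\label{three}
m\le1,\qquad m\alpha^2\le(1+o(1))\frac{P(t)}{R^2}\le2,\qquad m\alpha^2z_0\le(1+o(1))h .
\end{equation}
Next, $\mu(\varrho)\le\min(m,C\alpha\varrho^2)$ for $\varrho\le\varrho_0$. Splitting $I$ at $\varrho=(m/\alpha)^{1/2}$ and using $\varrho_0\le z_0$, we get
$$I\le m\Big(C+\log_+\big(\varrho_0(\alpha/m)^{1/2}\big)\Big)\le m\Big(C+\log h+\frac32\log_+\frac1{m\alpha}\Big).$$
Since $m\alpha\le\sqrt2$, it follows that $\alpha I\le m\alpha\lambda\Lambda+C$. Comparing with \eqref{low},
\begin{equation}\label{conc}
m\alpha\ge\frac{1-o(1)}{\lambda(t)} .
\end{equation}
By \eqref{three} and \eqref{conc}, $\frac1{2K}\le\alpha\le4K$ and $z_0\le C_Kh\le C_Kd^K=o(r_0)$.

\medskip\noindent\emph{Step 3: the velocity on the plane of symmetry.} By \eqref{dzG},
$$-u_r(r,0)=\frac1\pi\int_{\Pi_+}\sqrt{\frac{r'}r}\,J(s)\,\frac{z'}{(r-r')^2+z'^2}\,\omega(X')\,dX' .$$
The integrand is non-negative, so we may keep only $X'\in D$. For fixed $A$ and $|r-r_0|\le Az_0$, we then have $s\to0$ and $r'/r\to1$. Therefore
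$$-u_r(r,0)\ge(1-o(1))\,\frac m\pi\,\frac{z_0}{(r-r_0)^2+z_0^2}.$$
We insert this in \eqref{Pd}. As $A$ is arbitrary and $\int_\R(1+y^2)^{-2}dy=\pi/2$, we obtain, with \eqref{three} and \eqref{conc},
$$-P'\ge(1-o(1))\frac{r_0m^2}{2\pi z_0}\ge(1-o(1))\frac{R\,(m\alpha)^3}{2\pi h}\ge(1-o(1))\,2R^2\frac{\lambda'}{\lambda^3}.$$
The two ends of this chain do not involve $X_0$. Integrating on $[0,T]$ gives
$$P(T)\le(K^{-2}+o(1))R^2 .$$

\medskip\noindent\emph{Step 4: the final time.} At $t=T$, we now know that $m\le1$, $m\alpha\ge K^{-1}-o(1)$ and $m\alpha^2\le K^{-2}+o(1)$. Hence $\alpha\to1/K$ and $m\to1$.

The part $\varrho\le1$ of $I$ is bounded. So \eqref{low}, $\mu\le1$ and $\varrho_0\le C_Kd^K$ give
$$(1-o(1))K\Lambda\le\int_1^{\varrho_0}\mu(\varrho)\frac{d\varrho}\varrho\le\log\varrho_0\le(1+o(1))K\Lambda .$$
In particular $z_0\ge\varrho_0\ge d^2$. By Stokes' formula, $\mu(\varrho)^2\le2\pi\varrho\int_{\partial B(X_0,\varrho)}|\vu|^2$. The Cauchy--Schwarz inequality then yields
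$$\int_D|\vu|^2dX\ge\frac1{2\pi}\int_1^{\varrho_0}\mu^2\,\frac{d\varrho}\varrho\ge\frac1{2\pi\log\varrho_0}\Big(\int_1^{\varrho_0}\mu\,\frac{d\varrho}\varrho\Big)^2\ge(1-o(1))\frac{K\Lambda}{2\pi}.$$
Since $r\sim R/K$ on $D$, the proposition is proved. \Endproof

\subsection{Case (b) of Theorem \ref{T3}.}

Fix $K\ge8$ and let $r_j=(K/4)^j$. The positive sequence $r_j^3\Phi(r_j,0)$ tends to $0$, so it decreases from $j$ to $j+1$ for infinitely many $j$. Taking $R=2r_{j+1}$ for those $j$, we get a sequence $R\to+\infty$ with
\begin{equation}\label{ratio}
\Phi(2R/K,0)\ge(K/4)^3\,\Phi(R/2,0).
\end{equation}
We let $d\to+\infty$ so slowly that
\begin{equation}\label{slow}
d^{2K+2}\big(R^3\Phi(R/2,0)+R^{-1}\big)\to0 .
\end{equation}

The velocity has a tail near the axis, where the weight is large. We measure it by
$$\Theta=\int_{\R^3}\frac{R^4|x|^2}{(R+|x|)^{10}}\,\Phi\,dx .$$
Since $\int_0^\infty\Phi(r,0)\,r\,dr<+\infty$ and $\Phi$ is bounded below on the unit ball, $cR^{-6}\le\Theta\le CR^{-3}$. We also have
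\begin{equation}\label{Theta}
\Theta\le C\int_{\R^3}\frac{R^4z^2}{(R+|x|)^{10}}\,\Phi\,dx .
\end{equation}
Indeed, $|x|^2\le2z^2$ where $|z|\ge r$. The measure-preserving map $z\mapsto z+2r$ sends $\{|z|<r\}$ onto $\{r<z<3r\}$, and by (b) it changes $|x|$ and $\Phi$ only by bounded factors.

\medskip\noindent\emph{The initial norm.} On $\{r\ge R/2\}$ we use $\Phi\le\Phi(R/2,0)$ and $\|\vu_0\|_{H^1}^2\le CR\Lambda$. Now let $r\le R/2$. The vector vorticity of each ring has zero mean, has $L^1(\R^3)$ norm $O(R)$, and is supported in $B(0,2R)$, at a distance at least $c(R+|x|)$ from $x$. The derivatives of order $k$ of its velocity are thus $O(R^2(R+|x|)^{-3-k})$. The field $\vu_0$ is the difference of two such velocities, translated from each other by $2d\,\ve_z$. So $|\nabla^k\vu_0|\le CdR^2(R+|x|)^{-4-k}$ for $k=0,1$. By symmetry $\vu_0(0)=0$, and therefore
$$|\vu_0|+|\nabla\vu_0|\le CdR^2(1+|x|)(R+|x|)^{-5}\qquad(r\le R/2).$$
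Altogether,
$$\|\vu_0\|_{1,\Phi}^2\le C_1N,\qquad\text{where }N=R\Lambda\,\Phi(R/2,0)+d^2\Theta .$$
We choose $\nu=\sqrt{C_1N}/\epsilon$. By \eqref{slow} and $\Theta\le CR^{-3}$, the conditions \eqref{regime} hold.

\medskip\noindent\emph{The final norm.} On the disc $D$ of Proposition \ref{P2}, we have $\Phi\ge c\,\Phi(2R/K,0)$. By \eqref{ratio},
$$\|\vu(T)\|_\Phi^2\ge cK^3R\Lambda\,\Phi(R/2,0).$$
Moreover $J(\tau)/\tau\ge c(1+\tau)^{-5/2}$. By \eqref{Gp}, for $X\in\Pi_+$ and $X'\in D$,
$$G_+(X,X')\ge c\,zz'(rr')^2(R+|X|)^{-5}.$$
Hence $|\psi(T)|/r^2\ge c_Kd^2R^2|z|(R+|x|)^{-5}$ on $\R^3$. Lemma \ref{L3} a) and \eqref{Theta} give
$$\|\vu(T)\|_\Phi^2\ge c_Kd^4\Theta .$$
Since $d\to+\infty$, the two lower bounds imply $\|\vu(T)\|_\Phi^2\ge c_1K^3N$ far enough along the sequence. The constants $c_1$ and $C_1$ do not depend on $K$.

After the change \eqref{scale}, the initial norm is at most $\epsilon$. At the time $\nu T\to0$, the norm is at least $\epsilon(c_1K^3/C_1)^{1/2}$, which exceeds $1/\epsilon$ if $K$ was chosen large enough. Theorem \ref{T3} is proved. \Endproof

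\subsection{Weights that decay along the axis.}

We prove Theorem \ref{T4}. Apply Proposition \ref{P2} with $\nu=0$. We have $\|\omega_0\|_2^2\ge cR$, whereas $\|\omega(T)\|_2^2\le CP(T)/R\le CR/K^2$. The fields
$$\vV(t,x)=-a\,\vu(T-a\rho t,\rho x)\qquad(a,\rho>0)$$
solve the Euler equations, and $\|\vV(0)\|_2\le\|\nabla\vV(0)\|_2$ for $\rho$ large. Thus, for every $B$, there are a smooth swirl-free Euler flow $\vV$, with compactly supported vorticity, and a time $T_1$ such that
$$\|\vV(0)\|_{H^1}=1,\qquad\|\nabla\vV(T_1)\|_2>B .$$
(Unbounded growth of the enstrophy is known for such flows; see \cite{CJ} and the references in \cite{DJMW}.)

Let $\vU\in\mathcal C_c^\infty$ be swirl-free, let $\epsilon>0$ and $n\ge1$, and take $B=n/\epsilon$. For $h\to+\infty$, let $\nu=\epsilon^{-1}h^{-\kappa/2}$. Let $\vV^h$ be the solution with viscosity $\nu$ and initial value $\vV(0)+\nu\,\vU(\cdot+h\ve_z)$. We have $\nu\to0$ and
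$$\frac d{dt}\|\vV^h-\vV\|_2^2\le2\|\nabla\vV\|_\infty\|\vV^h-\vV\|_2^2+\nu\|\nabla\vV\|_2^2,$$
so that $\vV^h(T_1)\to\vV(T_1)$ in $L^2$.

The field $\vv^h(t,x)=\nu^{-1}\vV^h(t/\nu,x-h\ve_z)$ is a Ladyzhenskaya solution. The function $h^\kappa\Phi(x+h\ve_z)$ tends to $1$ locally uniformly. It is at most $4$ for $|z|\le h/2$, and at most $h^2$ everywhere. Since $|\vV(0)|+|\nabla\vV(0)|\le C\jp x^{-3}$, dominated convergence and weak lower semicontinuity give
\begin{equation}\label{infl}
\|\vv^h(0)-\vU\|_{1,\Phi}\to\epsilon,\qquad\liminf_{h\to+\infty}\|\nabla\vv^h(\nu T_1)\|_\Phi\ge\epsilon\|\nabla\vV(T_1)\|_2>n .
\end{equation}

Let $\mathcal X$ be the Hilbert space of swirl-free fields with the norm $\|\cdot\|_{1,\Phi}$. Let $\mathcal F_n\subset\mathcal X$ be the set of initial values of $\Phi$-regular solutions on $[0,1/n)$ with $\sup_t\|\vu(t)\|_{1,\Phi}\le n$. Fix $h$ so large that $t_*=\nu T_1<1/n$, $\|\vv^h(0)-\vU\|_{1,\Phi}<2\epsilon$ and $\|\nabla\vv^h(t_*)\|_\Phi>n$.

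Then $\vv^h(0)$ is not in the closure of $\mathcal F_n$. Otherwise, Proposition \ref{P1} with $\vv=\vv^h$ would show that $\vv^h(t_*)$ is a limit in $L^2(\Phi\,dx)$ of fields whose norm in $\mathcal X$ is at most $n$, a contradiction.

The fields $\vU$ are dense in $\mathcal X$, by Lemma \ref{L3} c) with $\Psi=\Phi$ (applied to an equivalent admissible weight). So each $\mathcal F_n$ is nowhere dense, and the complement of $\bigcup_n\mathcal F_n$ is the required residual set. \Endproof

\subsection{End of the proof.}

It remains to deduce Corollary \ref{Cor}. If $\gamma\le3$ and $\kappa\le2$, the norm $\|\cdot\|_{\Phi_{\gamma,\kappa}}$ is controlled by \eqref{small}. If moreover $\kappa=0$, the norm $\|\cdot\|_{1,\Phi_{\gamma,0}}$ is controlled by \eqref{small}, \eqref{short} and \eqref{divcurl}. If $\kappa>2$, case (a) of Theorem \ref{T3} applies, and if $\kappa\le2$ and $\gamma>3$, case (b) applies. In these two cases neither norm is controlled. Finally, if $\gamma\le3$ and $0<\kappa\le2$, then \eqref{infl} with $\vU=0$ shows that $\|\cdot\|_{1,\Phi_{\gamma,\kappa}}$ is not controlled. \Endproof

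\end{document}
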